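\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\noindent{\em Proof.\/ }}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\D}{{\partial\hspace{-0.55em}/\hspace{0.1em}}}

\begin{document}
\title{A Direct Proof of $\epsilon$-Regularity\\ for Nonlinear Dirac Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of C.~Wang's $\epsilon$-regularity theorem for weak solutions of cubic Dirac
equations on a spin manifold of dimension $n\ge 2$. Local boundedness is obtained at once from a mean
value inequality and Tonelli's theorem. The proof needs no mapping theorem for Riesz potentials and no
decay iteration, and it gives an explicit smallness constant, the same for all metrics.
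\end{abstract}

\section{Introduction}

In connection with Dirac-harmonic maps with curvature term, Chen-Jost-Wang \cite{cjw} studied the system
\begin{equation}\label{dirac}
\D\psi=H_{jkl}\langle\psi^j,\psi^k\rangle\psi^l
\end{equation}
and asked whether its $L^4$ weak solutions on a surface are smooth. Wang \cite{wang} showed that they
are, as a consequence of an $\epsilon$-regularity theorem valid in all dimensions. This note gives a
simpler proof of that theorem.

We first fix the notation; see \cite{lm} for background. Let $(M,g)$ be a Riemannian spin manifold of
dimension $n\ge2$. Its spinor bundle $\Sigma$ carries a Hermitian metric $\langle\cdot,\cdot\rangle$, a
connection $\nabla$, and a skew-Hermitian Clifford multiplication $\circ$ with
$X\circ X\circ\xi=-|X|^2\xi$. In a local orthonormal frame the Dirac operator is
$\D=e_\alpha\circ\nabla_{e_\alpha}$, repeated indices being summed. The unknown
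$\psi=(\psi^1,\dots,\psi^N)$ in (\ref{dirac}) is a section of $\Sigma^N$, and
$H_{jkl}\in C^\infty(M,\mathbb R^N)$.

The proof in \cite{wang} splits $\psi$ into a potential and a harmonic function, estimates the potential by
Adams' inequality on Morrey spaces \cite{adams}, and iterates to get decay of a Morrey norm. A second
splitting and a second use of Adams' inequality give $\psi\in L^p$, and boundedness then follows from
$W^{1,p}$-estimates and Sobolev embedding. This scheme has been extended to linear Dirac systems with a
small potential by Jost-Ke{\ss}ler-Tolksdorf-Wu-Zhu \cite[Lemma 6.1]{jktwz} and Jost-Wu-Zhu
\cite[Lemma 2.1]{jwz}; see also Sharp-Zhu \cite{sz}. If the potential lies in $L^n$, one can instead
combine the Hardy-Littlewood-Sobolev inequality with duality or a contraction argument, as in
Borrelli-Frank \cite[Proposition 3.1]{bf} and Li-Tang \cite[Lemma 3.1]{lt}. For (\ref{dirac}) that method
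requires $\psi\in L^{2n}$, so it reaches Wang's theorem only when $n=2$. Morrey-type regularity criteria
for $-\Delta u=u^p$ go back to Pacard \cite{pacard}.

Here we pass directly from $L^4$ to $L^\infty$. At each point $x$ we apply a mean value inequality on a
ball whose radius is essentially a multiple of $|\psi(x)|^{-2}$. Integrating the result over the set where
$|\psi|$ is large shows that this set has measure zero. Several ideas are borrowed. The mean value
inequality is a form of the classical Cauchy-Pompeiu formula. A radius depending on the point is the
device of Hedberg \cite{hedberg}, and a scale determined by the level of the function appears in Ledoux's
proof of improved Sobolev inequalities \cite{ledoux}. The localization by the distance to the boundary
is modelled on the point selection arguments of Schoen \cite{schoen} and
Pol\'a\v cik-Quittner-Souplet \cite{pqs}. What this note adds is the way these are combined in Step 2
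below.

\begin{definition}\rm
A weak solution of (\ref{dirac}) is an $L^4$ section $\psi$ of $\Sigma^N$ such that
\begin{equation}\label{weak}
\int_M\langle\psi,\D\eta\rangle
=\int_M\left\langle H_{jkl}\langle\psi^j,\psi^k\rangle\psi^l,\eta\right\rangle
\end{equation}
for all smooth, compactly supported sections $\eta$ of $\Sigma^N$.
\end{definition}

We write $i_M>0$ for the injectivity radius, $d$ for the distance, $B_r(x)$ for geodesic balls, and
$\omega_n$ for the volume of the unit ball of $\mathbb R^n$.

\begin{theorem}[Wang \cite{wang}]\label{main}
Let $n\ge2$, $x_0\in M$ and $0<r_0\le\frac12 i_M$. Let $\Lambda>0$ bound the coefficients, in the sense that
$|H_{jkl}\langle\xi^j,\xi^k\rangle\xi^l|\le\Lambda|\xi|^3$ for all $\xi\in\Sigma^N$ over $B_{r_0}(x_0)$,
and set
$$\epsilon_0=\frac{\omega_n^{1/4}}{30\sqrt\Lambda}.$$
If a weak solution $\psi$ of (\ref{dirac}) satisfies
\begin{equation}\label{small}
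\sup_{x\in B_{r_0}(x_0),\ 0<r\le r_0}\ \frac1{r^{n-2}}\int_{B_r(x)}|\psi|^4\le\epsilon_0^4,
\end{equation}
then $\psi$ is smooth in $B_{r_0}(x_0)$, and in particular in $B_{r_0/2}(x_0)$.
\end{theorem}

In \cite{wang} the bound on $H$ is absorbed into the constants, and only the dependence of $\epsilon_0$ on
$n$ is displayed. Remark \ref{H} shows that the dependence on $H$ cannot be removed when $n\ge3$.

For small $r$, H\"older's inequality bounds $r^{2-n}\int_{B_r(x)}|\psi|^4$ by
$C\|\psi\|_{L^{2n}(B_r(x))}^4$. So if $\psi\in L^{2n}$, then (\ref{small}) holds at any $x_0$ once $r_0$
is small. This gives the following result of \cite{wang}, which answers the question of \cite{cjw}.

\begin{corollary}
Weak solutions of (\ref{dirac}) that belong to $L^{2n}$ are smooth. In particular, all weak solutions
are smooth when $n=2$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

Fix $p\in B_{r_0}(x_0)$ and a ball $B=B_R(p)\subset B_{r_0}(x_0)$ with $R<r_0$. For $x,y\in B$ put
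$$\delta(x)=R-d(x,p),\qquad G(x,y)=\frac{d(x,y)^{1-n}}{n\omega_n},\qquad
a=\frac{2\epsilon_0}{\omega_n^{1/4}}=\frac1{15\sqrt\Lambda}.$$

We need two facts about the metric. First, if $R$ is small, the volume density in normal coordinates
about any $x\in B$ is at most $2$ on $B$. Hence ${\rm vol}\,B_r(x)\le2\omega_nr^n$ for $r<\delta(x)$,
and polar coordinates give
\begin{equation}\label{polar}
\int_B G(x,y)\,\phi(d(x,y))\,dy\le2\int_0^\infty\phi(s)\,ds\qquad\hbox{for measurable }\phi\ge0.
\end{equation}
Second, fix a unitary trivialization of $\Sigma^N$ near $\overline B$, and let $\sigma$ be a constant
section of length one. For $x\in B$ let $\rho=d(x,\cdot)$ and $X=\frac12\nabla\rho^2$. At $x$ we have
$X=0$ and $\nabla X={\rm Id}$, so that $\D(X\circ\sigma)=e_\alpha\circ e_\alpha\circ\sigma=-n\sigma$
there. Since $d^2$ is smooth near $\overline B\times\overline B$, there is $\kappa>0$, independent of
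$x$ and $\sigma$, such that
\begin{equation}\label{error}
|\D(X\circ\sigma)+n\sigma|\le\Lambda\kappa^2\rho\quad\hbox{in }B.
\end{equation}
(In Euclidean space the left side is zero.) Both facts persist, with the same $\kappa$, when $R$ is
decreased. So we may also assume $\kappa\sqrt R\le a/8$.

As $p$ is arbitrary, it suffices to prove the next lemma.

\begin{lemma}
Under the hypotheses of Theorem \ref{main}, the function $u=|\psi|+\kappa$ satisfies
\begin{equation}\label{bound}
u(x)^2\,\delta(x)\le8a^2\quad\hbox{for a.e. }x\in B.
\end{equation}
Consequently, $\psi$ is smooth in $B$.
\end{lemma}

\proof {\it Step} 1 (mean value inequality). We claim that at every Lebesgue point $x\in B$ of $\psi$,
\begin{equation}\label{mean}
u(x)\le\frac a{\sqrt r}+\Lambda\int_{B_r(x)}G(x,y)\,u(y)^3\,dy\qquad\hbox{for all }0<r<\delta(x).
\end{equation}
For $0<s<r$ let
$$\eta=h(\rho)\,X\circ\sigma,\qquad h(\rho)=\left(\max\{\rho,s\}^{-n}-r^{-n}\right)_+ .$$
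This section is Lipschitz with compact support in $B$, so by mollification it is admissible in
(\ref{weak}). We have $|\eta|=\rho h\le\rho^{1-n}$ and, almost everywhere,
\begin{align*}
\D\eta&=-(\rho h'+nh)\,\sigma+h\left(\D(X\circ\sigma)+n\sigma\right),\\
\rho h'+nh&=ns^{-n}\chi_{B_s(x)}-nr^{-n}\chi_{B_r(x)}.
\end{align*}
Therefore (\ref{weak}) and (\ref{error}) give
$$\frac n{s^n}\left|\int_{B_s(x)}\langle\psi,\sigma\rangle\right|
\le\frac n{r^n}\int_{B_r(x)}|\psi|
+\Lambda\int_{B_r(x)}\rho^{1-n}\left(|\psi|^3+\kappa^2|\psi|\right).$$
Choose $\sigma$ with $\psi(x)=|\psi(x)|\sigma$ and let $s\to0$. The left side tends to
$n\omega_n|\psi(x)|$. Since $|\psi|^3+\kappa^2|\psi|\le u^3$, we obtain
$$u(x)\le\kappa+\frac1{\omega_nr^n}\int_{B_r(x)}|\psi|+\Lambda\int_{B_r(x)}G(x,y)\,u(y)^3\,dy.$$
The first term on the right is at most $\frac18ar^{-1/2}$. By H\"older's inequality and (\ref{small}),
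the second is at most $2^{3/4}\omega_n^{-1/4}\epsilon_0r^{-1/2}\le\frac78ar^{-1/2}$. This proves
(\ref{mean}).

\medskip
\noindent{\it Step} 2 (boundedness). Define
$$r_x=\frac{4a^2}{u(x)^2},\qquad E=\{x\in B:\ 2r_x<\delta(x)\}.$$
Then $E$ is the set where the inequality in (\ref{bound}) fails. For a.e. $x\in E$ we may take $r=r_x$
in (\ref{mean}). The term $a/\sqrt r$ then equals $u(x)/2$, and we move it to the left side. Multiplying
by $2u(x)^3$ and integrating over $E$, we get
\begin{equation}\label{double}
\int_Eu^4\le2\Lambda\int_E\int_{B_{r_x}(x)}G(x,y)\,u(x)^3u(y)^3\,dy\,dx=2\Lambda(J_1+J_2),
\end{equation}
where $J_1$ is the integral over the pairs with $u(y)\le2u(x)$, and $J_2$ is the integral over those
with $u(y)>2u(x)$. By (\ref{polar}),
$$J_1\le8\int_Eu(x)^6\cdot2r_x\,dx=64a^2\int_Eu^4.$$
For a pair in $J_2$ we have $\delta(y)>\delta(x)-r_x>r_x>4r_y$, so $y$ also belongs to $E$. Moreover
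$u(x)<u(y)$, and $d(x,y)<r_x$ means that $u(x)<2a/\sqrt{d(x,y)}$. Integrating first in $x$, by Tonelli's
theorem, and using (\ref{polar}) with center $y$, we find
$$J_2\le2\int_Eu(y)^3\int_0^\infty\min\Big\{u(y),\frac{2a}{\sqrt s}\Big\}^3ds\,dy=24a^2\int_Eu^4,$$
because the ranges $s<r_y$ and $s>r_y$ contribute $4a^2u(y)$ and $8a^2u(y)$ to the inner integral.
Thus (\ref{double}) yields
$$\int_Eu^4\le176\,\Lambda a^2\int_Eu^4=\frac{176}{225}\int_Eu^4.$$
Since $u$ is positive and belongs to $L^4(B)$, the set $E$ has measure zero. This proves (\ref{bound}).

\medskip
In particular $\psi\in L^\infty_{\rm loc}(B)$. Smoothness now follows from two textbook facts, valid for
every integer $m\ge0$:
\begin{itemize}
\item[(i)] $W^{m,2}_{\rm loc}\cap L^\infty_{\rm loc}$ is closed under multiplication
\cite[Chapter 13, \S3]{taylor};
\item[(ii)] if $\varphi\in L^2_{\rm loc}$ and $\D\varphi\in W^{m,2}_{\rm loc}$ as a distribution, then
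$\varphi\in W^{m+1,2}_{\rm loc}$, since $\D$ is a linear elliptic operator of first order with smooth
coefficients \cite[Chapter 5, \S11]{taylor}.
\end{itemize}
If $\psi\in W^{m,2}_{\rm loc}(B)$, then $\D\psi\in W^{m,2}_{\rm loc}(B)$ by (\ref{dirac}) and (i), and so
$\psi\in W^{m+1,2}_{\rm loc}(B)$ by (ii). Starting from $m=0$, we get $\psi\in W^{m,2}_{\rm loc}(B)$ for
all $m$. Hence $\psi\in C^\infty(B)$.
\qed

\begin{remark}\label{H}\rm
The following example, which plays no role in the proof, shows that for $n\ge3$ no $\epsilon_0$ works for
all $H$ at once. It uses the usual radial ansatz (see \cite{bf}). Take $M=\mathbb R^n$, $N=1$,
$\rho=|x|$, $\nu=x/|x|$, and a constant unit spinor $\sigma$. Let $\theta(\rho)$ be smooth, constant near
$0$ with $\sin^2\theta=\frac1{2(n-1)}$, and equal to $\frac\pi2$ for $\rho\ge1$. Let $A(\rho)>0$ solve
$\rho A'=-(n-1)A\sin^2\theta$. Then $A$ is a multiple of $\rho^{-1/2}$ near $0$ and of $\rho^{1-n}$ for
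$\rho\ge1$. For radial $f$ one has $\D(f\sigma)=f'\nu\circ\sigma$ and
$\D(f\nu\circ\sigma)=-(f'+\frac{n-1}\rho f)\sigma$. It follows that
$$\psi=A\,(\cos\theta\ \sigma-\sin\theta\ \nu\circ\sigma)\in L^4\cap W^{1,1}_{\rm loc}$$
satisfies $|\psi|=A$ and is a weak solution of $\D\psi=H|\psi|^2\psi$, where
$$H=A^{-2}\Big(\theta'+\frac{n-1}\rho\sin\theta\cos\theta\Big)\in C_0^\infty(\mathbb R^n).$$
As $|\psi|\le C\rho^{-1/2}$ and $n\ge3$, the supremum in (\ref{small}) is finite. For $t>0$ the spinor
$t\psi$ solves the equation with coefficient $t^{-2}H$ and is unbounded at the origin, while its supremum
in (\ref{small}) tends to $0$ with $t$.
\end{remark}

\end{document}
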